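\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Phantom depth and authentic exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tight closure, phantom depth, phantom homology, Koszul complex}
\subjclass[2020]{Primary 13A35; Secondary 13C15, 13D02}

\begin{document}
\begin{abstract}
Epstein characterized phantom depth by the stable phantomness of Koszul
homology, and deduced that under a prime avoidance condition the maximal
phantom regular sequences in an ideal all have one length. We give a short
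proof of these results, under the original hypotheses. From a weak test
element we build a single module $B$ such that a complex is stably phantom
exact precisely when its tensor product with $B$ is exact. Phantom regular
sequences on $M$ then become weak regular sequences on $B \otimes_R M$, and
the classical argument applies.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this note is the analogue of depth in Hochster and Huneke's
theory of tight closure \cite{HH90}. Throughout, $(R,\m)$ is a commutative
Noetherian local ring of prime characteristic $p$ with a weak test element
$c$. The letters $M$, $N$, $N'$ stand for finitely generated $R$-modules.

Aberbach \cite{Ab} introduced phantom $M$-regular sequences, which are
regular on $M$ and its Frobenius powers up to tight closure, and asked
whether the maximal ones in a given ideal have equal lengths. Epstein
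\cite[Theorem 4.7 and Corollary 4.11]{Ep} showed that they do when $M$
satisfies an avoidance condition, by proving that their length can be read
from a Koszul complex. These results are Theorem~\ref{thm:main} and
Corollary~\ref{cor:length} below.

Two obstacles account for most of Epstein's proof, which is the only earlier
one I know. First, multiplication by a phantom regular element need not be
injective, so the usual long exact sequence of Koszul homology is missing.
A diagram chase with Frobenius exponents takes its place
\cite[Proposition 2.3]{Ep}. Second, Aberbach's definition involves arbitrary
powers of the elements of the sequence. These are handled by a Nakayama
lemma for tight closure, a permutability theorem, and a double induction
\cite[Propositions 3.1, 4.3, 4.4]{Ep}.

One construction removes both obstacles. We take the direct limit $T(M)$ of
the Frobenius powers of $M$ along the maps $z \mapsto c^{p-1}z^p$. The
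functor $T$ is a tensor product, and it turns stably phantom homology into
vanishing homology (Section~\ref{sec:T}). The theorem then follows from two
textbook facts about regular sequences on arbitrary modules
(Section~\ref{sec:depth}). The only computation with the test element is
Lemma~\ref{lem:zero}, and no result of \cite{Ep} is assumed.
Section~\ref{sec:rigid}, which the main theorem does not need, treats long
exact sequences and rigidity by the same method.

The construction has several antecedents. Epstein \cite[Section 10]{Ep}
uses the limit along $z \mapsto z^p$ to treat Frobenius closure, and
expresses the hope that tight closure admits an equally direct treatment.
Whelan \cite{Wh} studies the depth and associated primes of that limit.
Describing tight closure by multipliers of small order goes back to
Hochster and Huneke \cite{HH91}, and Koszul grade modulo almost zero modules
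appears in work of Asgharzadeh and Shimomoto \cite{AS}. Tensoring with a
flat idempotent ideal, so as to make almost exact complexes exact, is a
standard device of almost ring theory \cite{GR}. Our functor is an instance
of that device, and the contribution here is its application to phantom
depth.

\subsection{Tight closure background}
We write $q = p^e$, $q' = p^{e'}$, and so on. Let ${}^eR$ be $R$ with its
usual left action and with the right action $b \cdot r = br^q$. The
Frobenius functor $F^e = {}^eR \otimes_R -$ is right exact, and it takes
multiplication by $r$ to multiplication by $r^q$. There are natural additive
maps $F^e(N) \to F^{e+e'}(N)$, written $z \mapsto z^{q'}$, which send
$b \otimes v$ to $b^{q'} \otimes v$.

An element $z \in N$ belongs to the tight closure $0^*_N$ if some $a \in R$
outside all minimal primes satisfies $az^q = 0$ for all $q \gg 0$. For a
submodule $L \subseteq N$, the tight closure $L^*_N$ is the preimage of
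$0^*_{N/L}$. That $c$ is a \emph{weak test element} means that $c$ is in no
minimal prime and that there is a power $q_0$ of $p$ such that, for every
$N$,
\[
z \in 0^*_N \quad\Longrightarrow\quad cz^q = 0 \text{ for all } q \geq q_0.
\]
We put $G^e(N) = F^e(N)/0^*_{F^e(N)}$. This is an additive functor of $N$.

A complex $(C_\bullet, \partial)$ of finitely generated modules has
\emph{stably phantom homology at $i$} if
\[
\ker F^e(\partial_i) \subseteq \bigl(\im F^e(\partial_{i+1})\bigr)^*_{F^e(C_i)}
\quad\text{for all } e \geq 0.
\]
It is \emph{stably phantom exact} if this holds for every $i$.

\section{Recovering authentic exactness}\label{sec:T}
The maps ${}^eR \to {}^{e+e'}R$ given by $b \mapsto c^{q'-1}b^{q'}$ are
linear for the right actions. They form a direct system, because
$c^{q''-1}(c^{q'-1}b^{q'})^{q''} = c^{q'q''-1}b^{q'q''}$.

\begin{definition}
Let $B$ be the $R$-module obtained as the limit of this system, and let
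$T = B \otimes_R -$. Since tensor products commute with direct limits,
\[
T(N) = \varinjlim_e F^e(N), \quad\text{with transition maps }
z \mapsto c^{q'-1}z^{q'}.
\]
We write $[z]$ for the class in $T(N)$ of an element $z \in F^e(N)$.
\end{definition}

\noindent\emph{Remark:} Sending $b \in {}^eR$ to $(cb)^{1/q}$ identifies $B$
with the ideal generated by all the $c^{1/q}$ in the perfect closure of $R$.
This is the link with almost ring theory, but we shall not use it.

\begin{lemma}\label{lem:zero}
An element $z \in F^e(N)$ lies in $0^*_{F^e(N)}$ if and only if
$[z^{q'}] = 0$ for all $e' \geq 0$.
\end{lemma}

\begin{proof}
Suppose $z \in 0^*_{F^e(N)}$. For any $q'$ and any $q'' > q_0$ we have
$cz^{q'q''} = 0$. Hence $c^{q''-1}(z^{q'})^{q''} = 0$, so $[z^{q'}] = 0$.

Conversely, if $[z^{q'}] = 0$, then $c^{q''-1}z^{q'q''} = 0$ for some $q''$,
and so $(cz^{q'})^{q''} = 0$. An element with a vanishing Frobenius power is
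in the tight closure of zero. Therefore
\[
c^{q_0+1}z^{q'q_0} = c\,(cz^{q'})^{q_0} = 0.
\]
If this holds for all $q'$, then $z \in 0^*_{F^e(N)}$.
\end{proof}

\begin{prop}\label{prop:inj}
For a homomorphism $f\colon N \to N'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ker F^e(f) \subseteq 0^*_{F^e(N)}$ for all $e \geq 0$.
\item[(b)] $T(f)$ is injective.
\item[(c)] $G^e(f)$ is injective for all $e \geq 0$.
\end{enumerate}
\end{prop}

The equivalence of (a) and (c) is essentially \cite[Proposition 8.5]{Ep}.
It is condition (b) that does the work below.

\begin{proof}
(a) $\Rightarrow$ (b): Direct limits are exact, so each element of
$\ker T(f)$ has the form $[z]$ with $z \in \ker F^e(f)$ for some $e$. By (a)
and Lemma~\ref{lem:zero}, $[z] = 0$.

(b) $\Rightarrow$ (c): Suppose $F^e(f)(z) \in 0^*_{F^e(N')}$. By
Lemma~\ref{lem:zero}, for every $q'$ we have
$T(f)[z^{q'}] = [(F^e(f)(z))^{q'}] = 0$, and hence $[z^{q'}] = 0$. The same
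lemma now gives $z \in 0^*_{F^e(N)}$.

(c) $\Rightarrow$ (a): An element of $\ker F^e(f)$ maps to zero in
$G^e(N')$, so its class in $G^e(N)$ is zero.
\end{proof}

\begin{cor}\label{cor:exact}
A complex $C_\bullet$ of finitely generated modules has stably phantom
homology at $i$ if and only if $H_i(T(C_\bullet)) = 0$.
\end{cor}

\begin{proof}
Let $f\colon \coker \partial_{i+1} \to C_{i-1}$ be induced by $\partial_i$.
Since $F^e$ and $T$ are right exact, $\ker F^e(f) = H_i(F^e(C_\bullet))$ and
$\ker T(f) = H_i(T(C_\bullet))$. The two conditions are thus (a) and (b) of
Proposition~\ref{prop:inj}.
\end{proof}

\section{Phantom depth and lengths of phantom regular sequences}\label{sec:depth}
From now on $M \neq 0$. We recall the definitions of Aberbach and Epstein,
following \cite[Definitions 4.1 and 4.5]{Ep}.

\begin{definition}\label{def:phantom}
A sequence $\bfy = y_1, \dotsc, y_s$ in $\m$ is \emph{phantom $M$-regular}
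if
\[
0 :_{F^e(N)} y_{i+1}^t \subseteq 0^*_{F^e(N)}, \quad\text{where }
N = M/(y_1^{u_1}, \dotsc, y_i^{u_i})M,
\]
for all $0 \leq i < s$, all $e \geq 0$, and all positive integers
$t, u_1, \dotsc, u_i$.
\end{definition}

The original definition also asks that $\bfy M \neq M$ and
$y_{i+1}^t N \neq N$. Here both are automatic, by the ordinary Nakayama
lemma.

\begin{definition}
The module $M$ \emph{satisfies avoidance} if, for each quotient $N$ of $M$,
every ideal contained in the union of the primes in
$\bigcup_{e \geq 0} \Ass G^e(N)$ is contained in one of those primes.
\end{definition}

For instance, every $M$ satisfies avoidance when $R$ is complete or contains
an uncountable field; see \cite[4.6]{Ep}. We now state the main theorem,
whose proof follows three lemmas.

\begin{thm}[Epstein]\label{thm:main}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p > 0$ with a
weak test element, and $M$ a nonzero\footnote{This is tacit in \cite{Ep}.
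The zero module satisfies (b), but admits no phantom regular sequence,
because of the requirement $\bfy M \neq M$.} finitely generated $R$-module.
Let $\bfx = x_1, \dotsc, x_n$ be elements of $\m$, let $I = (\bfx)$, and let
$1 \leq d \leq n$. Of the two statements
\begin{enumerate}
\item[(a)] there is a phantom $M$-regular sequence of length $d$ in $I$,
\item[(b)] the Koszul complex $K_\bullet(\bfx; M)$ has stably phantom
homology at every $j$ with $n-d < j \leq n$,
\end{enumerate}
the first implies the second. They are equivalent if $M$ satisfies
avoidance.
\end{thm}

Let $X$ be any $R$-module, finitely generated or not. A sequence
$y_1, \dotsc, y_s$ is a \emph{weak $X$-sequence} if each $y_{i+1}$ is a
nonzerodivisor on $X/(y_1, \dotsc, y_i)X$. The first lemma is classical; see
\cite[Theorem 16.1]{Mats} and \cite[Theorem 1.6.16]{BH}. We include the
proof to make plain that it needs no finiteness assumption on $X$.

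\begin{lemma}\label{lem:classical}
Let $\bfy = y_1, \dotsc, y_s$ be a weak $X$-sequence.
\begin{enumerate}
\item For all positive integers $u_1, \dotsc, u_s$, the sequence
$y_1^{u_1}, \dotsc, y_s^{u_s}$ is a weak $X$-sequence.
\item If $\bfy$ lies in $I = (x_1, \dotsc, x_n)$, then $H_j(\bfx; X) = 0$
for $j > n-s$, and $H_{n-s}(\bfx; X) \cong 0 :_{X/\bfy X} I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $s = 0$, and we use induction on $s$.

(1) A sequence that is a weak sequence on both ends of a short exact
sequence is also one on the middle term. Indeed, by the snake lemma its
first element is a nonzerodivisor on the middle term, and exactness is
preserved modulo that element, so the argument can be repeated. Now
$X/y_1^{u_1}X$ has a finite filtration with factors
$y_1^kX/y_1^{k+1}X \cong X/y_1X$. Hence $y_2, \dotsc, y_s$ is a weak
sequence on $X/y_1^{u_1}X$, and by induction so is
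$y_2^{u_2}, \dotsc, y_s^{u_s}$. Finally, $y_1^{u_1}$ is a nonzerodivisor on
$X$.

(2) Since $y_1 \in I$ annihilates Koszul homology, the long exact sequence
of $0 \to X \xrightarrow{y_1} X \to X/y_1X \to 0$ breaks into pieces
\[
0 \to H_{j+1}(\bfx; X) \to H_{j+1}(\bfx; X/y_1X) \to H_j(\bfx; X) \to 0.
\]
For $j > n-s$ the middle term vanishes by induction, and so does the right
term. For $j = n-s$ the left term therefore vanishes, while the middle term
is $0 :_{X/\bfy X} I$ by induction.
\end{proof}

In what follows we use that $T(M/JM) = T(M)/J\,T(M)$ for every ideal $J$, as
$T$ is a tensor product.

\begin{lemma}\label{lem:seq}
A sequence $\bfy$ in $\m$ is phantom $M$-regular if and only if it is a weak
$T(M)$-sequence.
\end{lemma}

\begin{proof}
Suppose $\bfy$ is phantom $M$-regular. Taking $u_1 = \dotsb = u_i = 1$ and
$t = q$ in Definition~\ref{def:phantom}, we see that multiplication by
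$y_{i+1}$ on $N = M/(y_1, \dotsc, y_i)M$ satisfies
Proposition~\ref{prop:inj}(a). So $y_{i+1}$ is a nonzerodivisor on
$T(N) = T(M)/(y_1, \dotsc, y_i)T(M)$.

Conversely, suppose $\bfy$ is a weak $T(M)$-sequence, and let
$N = M/(y_1^{u_1}, \dotsc, y_i^{u_i})M$. By Lemma~\ref{lem:classical}(1),
$y_{i+1}^t$ is a nonzerodivisor on $T(N)$. Proposition~\ref{prop:inj} then
gives
\[
0 :_{F^e(N)} y_{i+1}^t \ \subseteq\ 0 :_{F^e(N)} y_{i+1}^{tq}
\ \subseteq\ 0^*_{F^e(N)}. \qedhere
\]
\end{proof}

The last lemma is the one place where avoidance enters.

\begin{lemma}\label{lem:extend}
Suppose that $M$ satisfies avoidance. Let $\bfy = y_1, \dotsc, y_s$ be a
weak $T(M)$-sequence in $I = (x_1, \dotsc, x_n)$. If
$H_{n-s}(\bfx; T(M)) = 0$, then $\bfy$ extends to a weak $T(M)$-sequence of
length $s+1$ in $I$.
\end{lemma}

\begin{proof}
Put $N = M/\bfy M$ and define $f\colon N \to N^n$ by
$f(v) = (x_1v, \dotsc, x_nv)$. By Lemma~\ref{lem:classical}(2),
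\[
\ker T(f) = 0 :_{T(N)} I \cong H_{n-s}(\bfx; T(M)) = 0.
\]
By Proposition~\ref{prop:inj}, every $G^e(f)$ is injective. This map is
$z \mapsto (x_1^qz, \dotsc, x_n^qz)$, so $I$ kills no nonzero element of
$G^e(N)$. Thus $I$ is contained in no associated prime of any $G^e(N)$, and
avoidance provides an element $y \in I$ outside all of these primes. Then
$y^q$ is a nonzerodivisor on $G^e(N)$ for every $e$. By
Proposition~\ref{prop:inj} again, $y$ is a nonzerodivisor on
$T(N) = T(M)/\bfy T(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X = T(M)$, so that $T(K_\bullet(\bfx; M)) = K_\bullet(\bfx; X)$. By
Lemma~\ref{lem:seq}, (a) says that $I$ contains a weak $X$-sequence of
length $d$. By Corollary~\ref{cor:exact}, (b) says that $H_j(\bfx; X) = 0$
for $n-d < j \leq n$. So (a) implies (b) by Lemma~\ref{lem:classical}(2).
If (b) holds and $M$ satisfies avoidance, start with the empty sequence and
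apply Lemma~\ref{lem:extend} for $s = 0, \dotsc, d-1$ to obtain (a).
\end{proof}

\begin{cor}[Epstein]\label{cor:length}
Suppose that $M$ satisfies avoidance and that $I = (x_1, \dotsc, x_n)$ is a
proper ideal. Then every phantom $M$-regular sequence in $I$ extends to a
maximal one. Each maximal one has length $n-h$, where $h$ is the largest
index at which $K_\bullet(\bfx; M)$ fails to have stably phantom homology.
\end{cor}

\begin{proof}
Since $c \neq 0$, Krull's intersection theorem gives $1 \notin 0^*_{R/\m}$,
so $T(R/\m) \neq 0$ by Lemma~\ref{lem:zero}. The module
$H_0(\bfx; T(M)) = T(M/IM)$ maps onto $T(R/\m)$. Hence $h$ exists, and by
Corollary~\ref{cor:exact} it is the largest $j$ with
$H_j(\bfx; T(M)) \neq 0$. A weak $T(M)$-sequence in $I$ has length
$s \leq n-h$ by Lemma~\ref{lem:classical}(2), and it can be lengthened when
$s < n-h$ by Lemma~\ref{lem:extend}. Now apply Lemma~\ref{lem:seq}.
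\end{proof}

\section{Long exact sequences and rigidity}\label{sec:rigid}
We close by applying $T$ to the other homological results at the center of
\cite{Ep}. Avoidance is not assumed in this section.

Let $0 \to C'_\bullet \to C_\bullet \to C''_\bullet \to 0$ be a sequence of
complexes of finitely generated modules that is a stably phantom exact
complex in each degree. By Corollary~\ref{cor:exact} it becomes exact on
applying $T$. We therefore obtain a true long exact sequence
\[
\dotsb \to H_i(T(C'_\bullet)) \to H_i(T(C_\bullet)) \to H_i(T(C''_\bullet))
\to H_{i-1}(T(C'_\bullet)) \to \dotsb,
\]
in which a term vanishes exactly when the corresponding homology is stably
phantom. Parts (d)--(f) of \cite[Proposition 8.4]{Ep} can be read off from
it.

Rigidity needs a form of Nakayama's lemma. The following takes the place of
\cite[Proposition 3.1]{Ep}, and like that result it rests on Krull's
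intersection theorem.

\begin{lemma}\label{lem:nak}
Let $C_\bullet$ be a complex of finitely generated modules, and let
$H = H_i(T(C_\bullet))$. If $H = \m H$, then $H = 0$.
\end{lemma}

\begin{proof}
Write $H = \ker T(f)$ with $f\colon N \to C_{i-1}$ as in the proof of
Corollary~\ref{cor:exact}. For each $k$, the module $H = \m^kH$ maps to zero
in $T(N/\m^kN)$. Let $z \in \ker F^e(f)$. Every $[z^{q'}]$ lies in $H$, so
by Lemma~\ref{lem:zero} the image of $z$ in $F^e(N/\m^kN)$ is in the tight
closure of zero. Hence, for $q' \geq q_0$,
\[
cz^{q'} \in \bigcap_k \m^kF^{e+e'}(N) = 0.
\]
So $z \in 0^*_{F^e(N)}$, and $H = 0$ by Proposition~\ref{prop:inj}.
\end{proof}

The classical argument of Auslander and Buchsbaum \cite{AB} now applies.

\begin{thm}[{\cite[Theorems 5.2 and 5.4]{Ep}}]
Let $\bfx = x_1, \dotsc, x_n$ be elements of $\m$.
\begin{enumerate}
\item If $K_\bullet(\bfx; M)$ has stably phantom homology at some
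$i \geq 1$, then it has stably phantom homology at every $j \geq i$.
\item The sequence $\bfx$ is phantom $M$-regular if and only if
$K_\bullet(\bfx; M)$ has stably phantom homology at $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X = T(M)$, and translate by Corollary~\ref{cor:exact} and
Lemma~\ref{lem:seq}. The ``only if'' part of (2) follows from
Lemma~\ref{lem:classical}(2). For the rest we use induction on $n$, the case
$n = 0$ being trivial. Write $H'_j = H_j(x_1, \dotsc, x_{n-1}; X)$. There
are exact sequences
\[
H'_j \xrightarrow{\pm x_n} H'_j \to H_j(\bfx; X) \to H'_{j-1}
\xrightarrow{\pm x_n} H'_{j-1}.
\]
If $H_i(\bfx; X) = 0$, then $H'_i = x_nH'_i$, so $H'_i = 0$ by
Lemma~\ref{lem:nak}. By induction $H'_j = 0$ for all $j \geq i$, whence
$H_j(\bfx; X) = 0$ for all $j > i$. If $i = 1$, induction also shows that
$x_1, \dotsc, x_{n-1}$ is a weak $X$-sequence, and the exact sequence shows
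that $x_n$ is a nonzerodivisor on $H'_0 = X/(x_1, \dotsc, x_{n-1})X$.
\end{proof}

\begin{thebibliography}{HH91}

\bibitem[Ab]{Ab}
I.~M. Aberbach, \emph{Finite phantom projective dimension},
Amer. J. Math. \textbf{116} (1994), 447--477.

\bibitem[AS]{AS}
M.~Asgharzadeh and K.~Shimomoto, \emph{Almost Cohen--Macaulay and almost
regular algebras via almost flat extensions}, arXiv:1003.0265.

\bibitem[AB]{AB}
M.~Auslander and D.~A. Buchsbaum, \emph{Codimension and multiplicity},
Ann. of Math. (2) \textbf{68} (1958), 625--657.

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Stud. Adv.
Math., vol.~39, Cambridge Univ. Press, 1993.

\bibitem[Ep]{Ep}
N.~M. Epstein, \emph{Phantom depth and stable phantom exactness},
Trans. Amer. Math. Soc. \textbf{359} (2007), 4829--4864.
Statement numbers refer to arXiv:math/0505235.

\bibitem[GR]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math.,
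vol.~1800, Springer, 2003.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990),
31--116.

\bibitem[HH91]{HH91}
M.~Hochster and C.~Huneke, \emph{Tight closure and elements of small order
in integral extensions}, J. Pure Appl. Algebra \textbf{71} (1991), 233--247.

\bibitem[Ma]{Mats}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math.,
vol.~8, Cambridge Univ. Press, 1986.

\bibitem[Wh]{Wh}
G.~Whelan, \emph{Generalized depth and associated primes in the perfect
closure $R^\infty$}, arXiv:1810.06028.

\end{thebibliography}
\end{document}
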